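\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\sll}{\mathfrak{sl}_2(\R)}
\newcommand{\SLt}{\widetilde{\operatorname{SL}}_2(\R)}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
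\newcommand{\cK}{\mathcal{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\te}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\io}{\iota}
\newcommand{\ol}{\overline}
\newcommand{\case}[1]{\medskip\centerline{\bf #1}\nopagebreak\smallskip}

\begin{document}

\title{On the Exponentiation of Cocycle Matched Pairs\\ of Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a matched pair of Lie algebras to exponentiate to a matched pair of Lie groups. When one of the two Lie algebras is one-dimensional, we obtain a purely algebraic criterion that includes the cocycles. All real matched pairs of dimension $n_1+n_2$ can be exponentiated if and only if $n_1+n_2\le 4$, and all cocycle matched pairs if and only if $n_1+n_2\le 3$. In total dimension $4$ we list the cocycle matched pairs that cannot be exponentiated; each of the others yields a locally compact quantum group. We also answer a question of Vaes and Vainerman and correct their result in dimension $4+1$.
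\end{abstract}

\section{Introduction}

The cocycle bicrossed product construction goes back to G.I.~Kac \cite{Kac}. After the work of S.~Majid \cite{Maj} and of S.~Baaj and G.~Skandalis \cite{BS}, it was developed by S.~Vaes and L.~Vainerman \cite{VV1} for locally compact (l.c.) quantum groups in the sense of \cite{KV}. It produces such a quantum group from two ingredients:
\begin{enumerate}
\item a \emph{matched pair}, that is, closed subgroups $G_1,G_2$ of a l.c.\ group $G$ such that $G_1\cap G_2=\{e\}$ and $G_1G_2$ is conull in $G$;
\item a compatible pair of measurable $2$-cocycles.
\end{enumerate}
For Lie groups, both ingredients have infinitesimal counterparts. They are a decomposition $\g=\g_1\oplus\g_2$ into subalgebras and a pair of Lie algebra cocycles, which together describe an extension of Lie bialgebras \cite{Mas}. We speak of dimension $n_1+n_2$ when $\dim\g_i=n_i$. The exponentiation problem asks which of these infinitesimal data come from Lie groups. The group $G$ is not prescribed, and in general it can be taken neither connected nor simply connected.

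The problem was studied in \cite{VV2}. There, the real cocycle matched pairs of dimension $1+1$ and $2+1$ are classified and exponentiated; for two pairs with $\g=\sll$, the cocycle is subject to an integrality condition. Without cocycles, \cite{VV2} states that exponentiation is possible in dimension $n+1$ for $n\le4$, and gives real counterexamples in dimensions $5+1$ and $4+2$. The pairs of dimension $n+1$ fall into three cases. Finding a real counterexample in the third one, related to $\sll$, is left open (\cite{VV2}, Remark~4.8).

Later, Baaj, Skandalis and Vaes \cite{BSV} proved a measurable Kac exact sequence and computed the groups of extensions of the pairs of dimension $2+1$. They also observed that group and Lie algebra extensions correspond bijectively when $G,G_1,G_2$ are connected and have no non-trivial compact subgroups. Yu.~Chapovsky, A.~Kalyuzhnyi and G.~Podkolzin constructed examples in dimension $2+2$ \cite{CKP} and gave explicit formulas for cocycles \cite{KPC}. See \cite{Va} for a survey.

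We prove the following results.
\begin{enumerate}
\item In every dimension, we characterize the matched pairs that can be exponentiated (Theorem~\ref{thm.general}).
\item In dimension $n+1$, for every $n$, we characterize the \emph{cocycle} matched pairs that can be exponentiated. Either there is no obstruction, or the condition is the existence of a single automorphism of $\g$ (Theorem~\ref{thm.n1}). No integrality condition occurs. This gives a counterexample of dimension $5+1$ in the case left open in \cite{VV2}.
\item Every matched pair of total dimension at most $4$ can be exponentiated. So can all its cocycles, with the exception of one family of dimension $3+1$ and three pairs of dimension $2+2$ (Theorem~\ref{thm.four}).
\item All matched pairs of dimension $n_1+n_2$ can be exponentiated exactly when $n_1+n_2\le4$, and all cocycle matched pairs exactly when $n_1+n_2\le3$ (Theorem~\ref{thm.range}).
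\end{enumerate}
The last result contradicts the case $n=4$ of \cite{VV2}, Corollary~4.4. Proposition~\ref{prop.41} determines all exceptions in dimension $4+1$, and Remark~\ref{rem.gap} locates the gap. For cocycles in arbitrary dimension $n_1+n_2$, our criterion (Theorem~\ref{thm.cocycle}) is proved only under topological hypotheses.

Section~2 fixes the conventions and lists the cohomological results that we use. Section~3 treats matched pairs and Section~4 treats cocycles, both in arbitrary dimension. The main analytic point is an automatic smoothness lemma, which makes our obstructions valid for measurable cocycles. Section~5 deals with dimension $n+1$, and Section~6 with total dimension at most $4$.

\section{Preliminaries}

\subsubsection*{General notations}
Lie algebras are finite-dimensional and, unless stated otherwise, real. Lie groups are second countable and may have infinitely many components. Smooth means $C^\infty$. We write $\io$ for an identity map and $\langle\,\cdots\rangle$ for a linear span. For $K=\R$, $\C$ or $\R\times\R$, we denote by $\aff(K)$ the Lie algebra of the $ax+b$-group over $K$.

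Given $T\in\g$, let $\g^\la\subset\g_\C$ be the generalized eigenspace of $\ad T$ for the eigenvalue $\la$. Its elements are said to have \emph{weight} $\la$. The alternating forms on $\g$ decompose into weights in the same way. By Cartan's formula, $H^*(\g)$ is computed by the forms of weight zero. The same holds for the complex of forms that vanish on a given subalgebra containing $T$.

\subsubsection*{Matched pairs and their cocycles}
Let $G_1,G_2\subset G$ be a matched pair of Lie groups. Then $\g=\g_1\oplus\g_2$, and multiplication is a diffeomorphism of $G_1\times G_2$ onto an open set (\cite{VV2}, Proposition~2.2). Put $X=G/G_1$ and $Y=G/G_2$, with base points $o_1$ and $o_2$. We write $G_x$ for the stabilizer of a point $x$ of $X$ or $Y$, and $\g_x$ for its Lie algebra. The map $g\mapsto(go_1,go_2)$ identifies $G$ with an open conull subset of $X\times Y$. Let $z(x,y)$ be the inverse map.

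We describe cocycles by the bicomplex of \cite{BSV}. For $\Lambda=\Z,\R$ or $\T$, let $C^{p,q}(\Lambda)$ consist of the $G$-invariant classes of measurable maps $Y^{p+1}\times X^{q+1}\to\Lambda$. These are the same as classes of maps on $G_1^p\times G_2^q$, in the coordinates
$$g_k=z(x_0,y_{k-1})^{-1}z(x_0,y_k)\;,\qquad s_l=z(x_{l-1},y_p)^{-1}z(x_l,y_p)\;.$$
Omitting one $y_k$, resp.\ one $x_l$, and taking alternating sums gives differentials $d'$ and $d''$. The total differential is $d=d'+(-1)^pd''$. Let $\cK(\Lambda)$ be the subcomplex with $p,q\ge1$, graded by $p+q$. A pair of cocycles $(\mathcal U,\mathcal V)$ in the sense of \cite{VV1,VV2} is the same thing as a $3$-cocycle
$$(\mathcal U,\ol{\mathcal V})\in C^{2,1}(\T)\oplus C^{1,2}(\T)$$
of $\cK(\T)$. The group of extensions is $H^3(\cK(\T))$.

A matched pair of Lie algebras is a vector space decomposition $\g=\g_1\oplus\g_2$ into non-zero subalgebras. A pair of cocycles on it is a closed $3$-form on $\g$ that vanishes on $\g_1$ and on $\g_2$; see \cite{Mas}. We denote by $E$ the third cohomology of the complex of forms vanishing on $\g_1$ and on $\g_2$. It is the group of extensions of $(\g_1,\g_2)$.

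Suppose that $w\in C^{p,q}(\R)$ is smooth near the unit of $G_1^p\times G_2^q$. Differentiate it once in each variable at the unit, and antisymmetrize in each of the two sets of variables. This gives $\cD w\in\bigwedge^p\g_1^*\otimes\bigwedge^q\g_2^*$. For $\T$-valued $w$, we apply this to $-i\log w$. The map $\cD$ intertwines $d$ with the differential of $\bigwedge\g^*$. On pairs of cocycles it is, up to sign conventions, the derivative of \cite{VV2}, Proposition~6.1.

\begin{definition}
An \emph{exponentiation} of $(\g_1,\g_2)$ is a matched pair of Lie groups $G_1,G_2\subset G$ with Lie algebras $\g_1,\g_2\subset\g$. A class $\kappa\in E$ \emph{exponentiates on $G$} if $\kappa=[\cD w]$ for a $3$-cocycle $w$ of $\cK(\T)$ that is smooth near the unit. The cocycle matched pair $(\g_1,\g_2,\kappa)$ \emph{can be exponentiated} if this happens for some exponentiation.
\end{definition}

In that case, every form representing $\kappa$ is the derivative of a cocycle, because we can multiply $w$ by $dR$ with $R\in C^{1,1}(\T)$ smooth. The roles of the indices $1$ and $2$ can be exchanged everywhere; this amounts to passing to the dual quantum group.

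\subsubsection*{Cohomology of Lie groups}
For a Lie group $F$, let $H^*(F,\Lambda)$ be the measurable cohomology of Moore \cite{Mo}. It can be computed with Borel cochains or with their classes almost everywhere. Let $H^*_s(F,\cdot\,)$ be the smooth cohomology, with coefficients in $\R$ when none are written. We use the following facts.
\begin{itemize}
\item[(F1)] There are natural isomorphisms $H^*_s(F)\cong H^*(F,\R)$ and $H^*(F,\Z)\cong H^*(BF,\Z)$, where $BF$ is the classifying space \cite{HM,Wi}.
\item[(F2)] Differentiation defines the van Est map $H^p_s(F)\to H^p(\mathfrak f)$. Let $F$ be connected, with maximal compact subgroup having Lie algebra $\mathfrak k$. Then $H^*_s(F)\cong H^*(\mathfrak f,\mathfrak k)$. If $F$ is moreover simply connected, the van Est map is bijective for $p\le2$. For $p=3$ it is then injective, and its range consists of the classes whose invariant forms are exact on the manifold $F$ \cite{vE,HM}.
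\item[(F3)] If $F$ acts transitively on a manifold $X$, restriction and evaluation at $x\in X$ give an isomorphism $H^*_s(F,C^\infty(X))\cong H^*_s(F_x)$. This is Shapiro's lemma (\cite{BW}, Chapter~IX).
\item[(F4)] For a matched pair and a homogeneous Borel cochain $c$ on $G$, define the $(p,q)$-component of $\sh(c)$ as follows. Evaluate $c$ at the points $z(x_l,y_k)$ of a monotone lattice path from $(k,l)=(0,0)$ to $(p,q)$, and sum over all paths with the shuffle signs. Then $\sh$ induces an isomorphism of $H^*(G,\Lambda)$ onto the cohomology of the total complex of $(C^{p,q}(\Lambda))_{p,q\ge0}$. This gives the Kac exact sequence (\cite{BSV}, Section~4)
$$\cdots\to H^n(G,\Lambda)\to H^n(G_1,\Lambda)\oplus H^n(G_2,\Lambda)\to H^{n+1}(\cK(\Lambda))\to H^{n+1}(G,\Lambda)\to\cdots$$
\end{itemize}
The components $(n,0)$ and $(0,n)$ of $\sh(c)$ are the restrictions of $c$ to $G_1$ and $G_2$. If $c$ is smooth and normalized, its leading Taylor term at the unit is multilinear. Hence $\cD\sh(c)$ is the van Est derivative of $c$.

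\section{Exponentiation of matched pairs in arbitrary dimension}

Fix a matched pair $\g=\g_1\oplus\g_2$. Throughout, $L$ is the connected, simply connected Lie group of $\g$, and $L_i$ is the connected Lie subgroup with Lie algebra $\g_i$.

Suppose that $L_1$ and $L_2$ are closed. Then $X=L/L_1$ and $Y=L/L_2$ are simply connected. Put
$$\cO=\{(x,y)\in X\times Y\mid \g_x\cap\g_y=\{0\}\}\;.$$
The complement of $\cO$ is a proper analytic subset, and the same is true in each slice $\{x\}\times Y$. Let $\Pi$ be the set of connected components of $\cO$. These are the open $L$-orbits in $X\times Y$. They correspond to the open $L_2$-orbits in $X$, and to the open double cosets $L_1lL_2$.

\begin{definition}
A \emph{symmetry} is a triple $(\te,\varphi,\psi)$, where $\te\in\operatorname{Aut}\g=\operatorname{Aut}L$ and $\varphi,\psi$ are diffeomorphisms of $X,Y$ satisfying
$$\varphi(lx)=\te(l)\varphi(x)\;,\qquad\psi(ly)=\te(l)\psi(y)\qquad(l\in L)\;.$$
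The \emph{inner} symmetries $(\Ad l,l,l)$ form a normal subgroup of the group of symmetries. The quotient $Q$ acts on $\Pi$. A subgroup $\Gamma\subset Q$ is \emph{regular} if it acts simply transitively on $\Pi$. We denote by $G^\Gamma$ its inverse image in the group of symmetries.
\end{definition}

The stabilizers in $L$ are connected. So an automorphism $\te$ that preserves $\g_x$ and $\g_y$ belongs to a unique symmetry fixing $(x,y)$.

\begin{theorem}\label{thm.general}
The matched pair $(\g_1,\g_2)$ can be exponentiated if and only if the following conditions hold:
\begin{enumerate}
\item $L_1$ and $L_2$ are closed;
\item $L_1\cap L_2$ is central in $L$;
\item $Q$ has a regular subgroup.
\end{enumerate}
In that case, for every regular $\Gamma$, the stabilizers of $o_1$ and $o_2$ in $G^\Gamma$ form an exponentiation. A class $\kappa\in E$ can be exponentiated if and only if it exponentiates on one of these groups $G^\Gamma$.
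\end{theorem}

\begin{proof}
Assume the three conditions and let $\Gamma$ be regular. The group of inner symmetries is the quotient of $L$ by the discrete group $L_1\cap L_2$. Since $\Pi$ is countable, $G^\Gamma$ is a Lie group with this identity component. It acts transitively on $\cO$. An element fixing $(o_1,o_2)$ is inner by regularity, and hence trivial. So the stabilizers $G_i$ of $o_i$ intersect trivially. Moreover, $G_1o_2=\{y\mid(o_1,y)\in\cO\}$ is conull in $Y$, so that $G_1G_2$ is conull in $G^\Gamma$.

Conversely, let $G_1,G_2\subset G$ be an exponentiation and let $p:L\to G$ be the canonical homomorphism. Then $L_i$ is the identity component of $p^{-1}(G_i)$, so it is closed. The group $L_1\cap L_2$ lies in $\ker p$, so it is central.

The manifolds $X$ and $Y$ are the universal coverings of the base components $X'\subset G/G_1$ and $Y'\subset G/G_2$. The $G$-orbit of the base point in $G/G_1\times G/G_2$ is free and conull. It is therefore the only open orbit, and it consists of all pairs with $\g_x\cap\g_y=\{0\}$. Let $\hat G$ be the group of triples $(g,\varphi,\psi)$, where $g\in G$ preserves $X'$ and $Y'$, and $\varphi,\psi$ are lifts of its action to $X,Y$. By the preceding remark, $\hat G$ acts simply transitively on $\cO$. Hence $(g,\varphi,\psi)\mapsto(\Ad g,\varphi,\psi)$ embeds $\hat G$ in the group of symmetries. The image contains the inner symmetries, so it equals $G^\Gamma$ for a regular $\Gamma$.

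Finally, $X\to G/G_1$ and $Y\to G/G_2$ are $\hat G$-equivariant local diffeomorphisms. Pulling back along them turns a cocycle for $G$ into a cocycle for $G^\Gamma$ with the same germ at the unit.
\end{proof}

\begin{corollary}
A matched pair of complex Lie algebras can be exponentiated to a matched pair of complex Lie groups if and only if $L_1,L_2$ are closed and $L_1\cap L_2$ is central.
\end{corollary}
\begin{proof}
The complement of $\cO$ is complex analytic, so $\Pi$ is a point. The trivial group $\Gamma$ is regular and $G^\Gamma=L/(L_1\cap L_2)$.
\end{proof}

The next example is a real variant of \cite{VV2}, Example~3.6, of smaller dimension.

\begin{example}\label{ex.32}
Let $L=\C\times\C\times\R$ with the product
$$(w,u,r)(w',u',r')=(w+w',\;u+e^wu',\;r+e^{\operatorname{Im}w}r')\;.$$
The subgroups $L_1=\{(w,0,r)\}$ and $L_2=\{(w,e^w-1,0)\}$ define a matched pair of real Lie algebras of dimension $3+2$. Their intersection contains $(2\pi i,0,0)$, which does not commute with $(0,0,1)$. So this pair cannot be exponentiated.
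\end{example}

\section{Exponentiation of cocycles}

Let $G$ be a Lie group acting transitively on manifolds $X$ and $Y$. Put
$$\cM=C^\infty(X\sqcup Y)/\R\;,\qquad E(G)=H^2_s(G,\cM)\;.$$
Fix any $(x,y)\in X\times Y$. By (F3), $E(G)$ is the cohomology of the mapping cone of the restriction to $G_x$ and $G_y$. Its elements are represented by triples $(c,b_1,b_2)$, where $c$ is a smooth $3$-cocycle on $G$ and $b_1,b_2$ are smooth primitives of its restrictions to $G_x,G_y$. Define $E_{x,y}$ in the same way with $\g,\g_x,\g_y$. There is an exact sequence
\begin{equation}\label{eq.seq}
H^2(\g)\to H^2(\g_x)\oplus H^2(\g_y)\to E_{x,y}\to H^3(\g)\to H^3(\g_x)\oplus H^3(\g_y)\;.
\end{equation}
There is a similar sequence for $E(G)$, and the van Est map sends it to \eqref{eq.seq}. If $\g=\g_{o_1}\oplus\g_{o_2}$, restriction of forms is surjective in positive degrees, so that $E_{o_1,o_2}=E$.

\begin{proposition}\label{prop.vE}
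Let $G_1,G_2\subset G$ be a matched pair of Lie groups.
\begin{enumerate}
\item Every class in the range of the van Est map $E(G)\to E$ exponentiates on $G$.
\item If $G/G_1$ is contractible and $H^3(BG_2,\Z)$ is a torsion group, no other class exponentiates on $G$.
\end{enumerate}
\end{proposition}

For the second part we must know that a measurable coboundary cannot change the class of the derivative. This is the content of the following lemma. Its proof uses a projective form of G{\aa}rding's smoothing argument.

\begin{lemma}\label{lem.smooth}
Let $R\in C^{1,1}(\T)$. If $d'R$ and $d''R$ are smooth near the unit, then so is $R$.
\end{lemma}

\begin{proof}
We use multiplicative notation. Group variables are close to $e$, and points of $X,Y$ are close to the base points. We write $f\approx f'$ if $f/f'$ is almost everywhere equal to a smooth function of all variables, on neighbourhoods that may shrink at each step. To \emph{freeze} a variable means to give it a value, as close to the base point as needed, at which such a relation persists. This is possible by Fubini's theorem. Since $R$ is invariant, it suffices to prove that $R$ is smooth near $(y,y;x,x)$ for one point $(x,y)$ of the open orbit. So we may move the base points slightly during the proof.

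\emph{Step 1: reduction to a scalar cochain.}
Combine $d'R\approx1$ with $d''R\approx1$, and freeze the first variable in $Y$ and the first variable in $X$. This gives a measurable function $f$ with
\begin{equation}\label{eq.cross}
R(y,y';x,x')\approx f(x,y)\,f(x',y')\,\ol{f(x,y')}\;\ol{f(x',y)}\;.
\end{equation}
Use the invariance of $R$ in \eqref{eq.cross} and freeze $(x',y')$. We find measurable $a,b$ with
\begin{equation}\label{eq.ab}
f(gx,gy)\approx f(x,y)\,a(g,x)\,b(g,y)\;.
\end{equation}
Put $\partial a(g,h,x)=a(g,hx)\,a(h,x)\,\ol{a(gh,x)}$, and similarly for $b$. By \eqref{eq.ab}, $\partial a\,\partial b\approx1$. Freezing $y$, we get $\partial a(g,h,x)\approx m(g,h)$ for a Borel function $m:G\times G\to\T$. Since $\partial a$ is a coboundary,
\begin{equation}\label{eq.m}
m(g,hk)\,m(h,k)=\sigma(g,h,k)\,m(g,h)\,m(gh,k)
\end{equation}
almost everywhere near the unit, with $\sigma$ smooth. We may assume that $\sigma:G^3\to\T$ is smooth everywhere and equals $1$ outside a compact set.

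\emph{Step 2: removing $m$.}
Define unitaries $\pi(g)$ on $L^2(G)$ by $(\pi(g)\xi)(gk)=m(g,k)\xi(k)$. Let $\Sigma_{g,h}$ be the multiplication by $z\mapsto\sigma(g,h,(gh)^{-1}z)$. It is a norm smooth function of $(g,h)$. For almost all small $g,h$ and all $\xi$ supported near $e$, Equation~\eqref{eq.m} says that
\begin{equation}\label{eq.pi}
\pi(g)\pi(h)\xi=m(g,h)\,\Sigma_{g,h}\,\pi(gh)\xi\;.
\end{equation}
Fix a unit vector $\xi$ with small support, and let $p_h$ be the projection onto $\C\pi(h)\xi$. Take a small Lebesgue point $h_0$ of the map $h\mapsto p_h$ into the compact operators. There is a smooth probability density $\rho$, supported near $h_0$, such that $S=\int\rho(h)p_h\,dh$ satisfies $\|S-p_{h_0}\|<1/3$. Then $S$ has one simple eigenvalue larger than $2/3$, and the rest of its spectrum lies in $[0,1/3]$. A unit eigenvector $v$ for this eigenvalue is in the range of $S$, so it has small support. By \eqref{eq.pi}, for almost all small $g$,
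$$\pi(g)S\pi(g)^*=\int\rho(g^{-1}h)\;\Sigma_{g,g^{-1}h}\;p_h\;\Sigma_{g,g^{-1}h}^*\;dh\;.$$
The right hand side is norm smooth in $g$. So is its spectral projection for $(1/2,\infty)$, which has rank one. Hence there are unit vectors $v_g$, smooth in $g$, and a measurable $\T$-valued function $\la$ such that $v_g=\la(g)\pi(g)v$ almost everywhere.

Replace $a,b,\pi$ by $\la a,\ol\la b,\la\pi$, and multiply $m(g,h)$ by $\la(g)\la(h)\ol{\la(gh)}$. This preserves \eqref{eq.ab}, \eqref{eq.m}, \eqref{eq.pi} and $\partial a\approx m$. Now $\pi(g)v_h=m(g,h)\Sigma_{g,h}v_{gh}$, and taking inner products gives
$$(v_h\mid v_k)=m(g,h)\,\ol{m(g,k)}\;(\Sigma_{g,h}v_{gh}\mid\Sigma_{g,k}v_{gk})\;.$$
Both inner products are smooth and equal $1$ at the unit. Freezing $k$, we get $m(g,h)\approx\mu(g)$. Then \eqref{eq.m} becomes $\mu(gh)\approx\mu(h)$, and freezing $h$ shows that $\mu\approx1$. Thus $\partial a\approx1$, and so $\partial b\approx1$.

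\emph{Step 3: removing $a$ and $b$.}
Freeze $x=x_1$ in $\partial a\approx1$ and put $u(h)=a(h,x_1)$. Then
\begin{equation}\label{eq.u}
a(g,hx_1)\approx u(gh)\,\ol{u(h)}\;.
\end{equation}
The left hand side does not change when $h$ is replaced by $hl$ with $l\in G_{x_1}$. Comparing the two right hand sides and freezing $h$, we obtain $u(gl)=u(g)\nu(l)\tau(g,l)$, with $\nu$ measurable and $\tau$ smooth. For a test function $\eta$,
$$\int\eta(g)u(gl)\,dg=\nu(l)\int\eta(g)u(g)\tau(g,l)\,dg\;.$$
Both integrals are smooth in $l$, and the second is non-zero at $l=e$ for a suitable $\eta$. So $\nu\approx1$ and $u(gl)\approx u(g)$. In a local trivialization of $G\to X$, $g\mapsto gx_1$, freeze the fibre coordinate of $g$. This gives a measurable $\alpha$ with $u(g)\approx\alpha(gx_1)$. By \eqref{eq.u}, $a(g,x)\approx\alpha(gx)\ol{\alpha(x)}$ near $(e,x_1)$. In the same way, $b(g,y)\approx\beta(gy)\ol{\beta(y)}$ near some $(e,y_1)$.

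By \eqref{eq.ab}, the function $f_0(x,y)=f(x,y)\ol{\alpha(x)}\,\ol{\beta(y)}$ satisfies $f_0(gx,gy)\approx f_0(x,y)$. Freeze $(x,y)$. Its orbit is open, so $f_0$ is smooth near this point. Equation~\eqref{eq.cross} holds with $f_0$ in place of $f$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.vE}]
In positive degrees, normalized smooth cochains $b_i$ on $G_i$ have a common normalized smooth extension to $G$. Indeed, let $p_i:G_1G_2\to G_i$ be the projections. Take a smooth $\rho$, supported in $G_1G_2$ and equal to $1$ on $G_1\cup G_2$, and put
$$b(z_1,\dots,z_n)=\rho(z_1)\cdots\rho(z_n)\sum_{i=1,2}b_i(p_iz_1,\dots,p_iz_n)\;.$$
So $E(G)$ is the third cohomology of the complex of normalized smooth cochains that vanish on $G_1$ and on $G_2$. The map $\sh$ sends this complex into $\cK(\R)$. By (F1), (F4) and the five lemma, it induces an isomorphism $E(G)\cong H^3(\cK(\R))$. If $c$ is a $3$-cocycle in this complex, then $\exp(i\sh(c))$ is a cocycle of $\cK(\T)$ that is smooth near the unit. Its derivative is the van Est derivative of $c$. This proves the first part.

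If $G/G_1$ is contractible, $BG_1\to BG$ is a homotopy equivalence. By (F1) and the Kac exact sequence, $H^4(\cK(\Z))\cong H^3(BG_2,\Z)$, which is a torsion group. Let $w$ be a $3$-cocycle of $\cK(\T)$, smooth near the unit. For some $k\ge1$, the class of $w^k$ lifts to $H^3(\cK(\R))$. So
$$w^k=\exp(i\sh(c))\;dR\;,$$
with $c$ as above and $R\in C^{1,1}(\T)$. By Lemma~\ref{lem.smooth}, $R$ is smooth near the unit. Hence $[\cD w]$ is the van Est image of $[c]/k$.
\end{proof}

\begin{example}\label{ex.affC}
Let $\g=\aff(\C)$, regarded as a real Lie algebra, and let $\g_1,\g_2$ be the stabilizers of two distinct points of $\C$. Then $X=Y=\C$, and $\cO=\{x\ne y\}$ is connected. The only group $G^\Gamma$ is $G=\C^*\ltimes\C$, with $G_i\cong\C^*$. We have $H^3(BG_2,\Z)=0$, so both parts of Proposition~\ref{prop.vE} apply.

Use weights with respect to the generator of the real dilations. The forms of weight zero are those coming from the quotient of $\g$ by the translations. By (F2), $H^3_s(G)=0$ and $H^2_s(G_i)=0$, so $E(G)=0$. On the other hand, $H^3(\g)=0$, and $H^2(\g)=\R$ restricts isomorphically to each $H^2(\g_i)$. By \eqref{eq.seq}, $E\cong\R$. Only $\kappa=0$ can be exponentiated.
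\end{example}

\begin{definition}
We call $(\g_1,\g_2)$ \emph{acyclic} if $L_1,L_2$ are closed, $L_1\cap L_2=\{e\}$, and both $L/L_1$ and $L_2$ are contractible.
\end{definition}

For instance, every matched pair in an exponential solvable Lie algebra is acyclic.

\begin{lemma}\label{lem.iso}
For an acyclic pair, the van Est map $E(L)\to E_{x,y}$ is bijective for every $(x,y)\in X\times Y$.
\end{lemma}
\begin{proof}
The inclusion $L_x\to L$ is a homotopy equivalence. So $L,L_x,L_y$ are simply connected, and by (F2) their van Est maps are bijective in degree $2$ and injective in degree $3$. Suppose that $\omega\in H^3(\g)$ restricts to zero on $\g_x$ and $\g_y$. Its de Rham class vanishes on $L_x$, and hence on $L$. So $\omega$ comes from a class in $H^3_s(L)$. By injectivity, this class restricts to zero on $L_x$ and $L_y$. The five lemma, applied to \eqref{eq.seq}, gives the result.
\end{proof}

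The symmetries act on $E(L)=H^2_s(L,\cM)$, and the inner ones act trivially. So, for an acyclic pair, $Q$ acts on $E$. We compute this action by two rules.
\begin{itemize}
\item[(R1)] A symmetry fixing $(x,y)$ acts on $E\cong E_{x,y}$ through its automorphism $\te$. Suppose that $\te^2=\io$ and that $\te$ is trivial on $H^2(\g_x)$, $H^2(\g_y)$ and $H^3(\g)$. By \eqref{eq.seq}, it acts on $E$ as a unipotent involution, and therefore trivially.
\item[(R2)] If $H^2(\g_2)=0$, then $E(L)$ embeds equivariantly in $H^2_s(L,C^\infty(X)/\R)$, by (F2) and (F3). So the action of $(\te,\varphi,\psi)$ does not depend on $\psi$. In the same way, if $H^2(\g_1)=0$, it does not depend on $\varphi$.
\end{itemize}

\begin{theorem}\label{thm.cocycle}
Let $(\g_1,\g_2)$ be acyclic, and let $\Gamma\subset Q$ be regular and virtually cyclic. A class $\kappa\in E$ exponentiates on $G^\Gamma$ if and only if it is fixed by $\Gamma$. In particular, if $\Pi$ is finite, $\kappa$ can be exponentiated if and only if it is fixed by some regular subgroup of $Q$.
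\end{theorem}
\begin{proof}
Put $G=G^\Gamma$. Its identity component is $L$, and $G_2/L_2\cong\Gamma$. So $H^3(BG_2,\Z)=H^3(\Gamma,\Z)$. This is a torsion group, by transfer from a trivial or infinite cyclic subgroup of finite index. By Proposition~\ref{prop.vE} and Lemma~\ref{lem.iso}, the classes that exponentiate on $G$ form the range of the restriction $E(G)\to E(L)$.

Since $L$ is open and normal in $G$, there is a Hochschild--Serre spectral sequence
$$H^p(\Gamma,H^q_s(L,\cM))\Rightarrow H^{p+q}_s(G,\cM)\;.$$
Its coefficients are real vector spaces, so its terms vanish for $p\ge2$, again by transfer. Hence the range of the restriction is $E(L)^\Gamma$.
\end{proof}

\section{Cocycle matched pairs in dimension $n+1$}

Let $\g_2=\R A$, and let $\g_0$ be the largest ideal of $\g$ contained in $\g_1$. By a theorem of Lie (see \cite{VV2}, Section~4), there are three possibilities for the quotient $\g/\g_0$ and its action on $X$.
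\begin{itemize}
\item[] Case 1. $\g/\g_0=\R$, acting on $X=\R$ by translations.
\item[] Case 2. $\g/\g_0=\aff(\R)$, and $X$ is the affine line.
\item[] Case 3. $\g/\g_0=\sll$, and $X$ is the universal covering of the projective line.
\end{itemize}
In each case $L_1$ is the stabilizer of a point of this line, so it is closed. The map $r\mapsto\exp(rA)o_1$ is strictly monotone, so $L_2\cong\R$ and $L_1\cap L_2=\{e\}$. It also follows that $L_2$ is closed, because a non-closed one-parameter subgroup returns arbitrarily close to $e$. Thus the pair is acyclic. The set $\Pi$ consists of the intervals into which the zeros of the vector field $A$ cut $X$.

Let $E_x$ be the third cohomology of the forms on $\g$ that vanish on $\g_x$. Since $\dim\g_y=1$, we have $E_{x,y}=E_x$. In particular,
$$E=H^2\bigl(\g_1,(\g/\g_1)^*\bigr)\;.$$
The isomorphism $E(L)\to E_x$ factors through $H^2_s(L,C^\infty(X)/\R)$. So every symmetry that fixes $x$ acts on $E\cong E_x$ through its automorphism.

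The automorphism of a symmetry preserves $\g_0=\bigcap_{x\in X}\g_x$. Conversely, in cases 2 and 3, let $\te$ be an automorphism preserving $\g_0$. The induced automorphism $\bar\te$ of $\g/\g_0$ is given by a unique affine, resp.\ projective, transformation. The diffeomorphisms $\varphi$ compatible with $\te$ are this affine transformation, resp.\ the lifts of this projective transformation.

We let such a $\te$ act on $E$ through $(\Ad l)\te$, where $l\in L$ is chosen so that $(\Ad l)\te$ preserves $\g_1$. Let us check that the choice of $l$ is irrelevant. The connected group $L_1$ acts trivially on $E$, and in case~2 it is the full normalizer of $\g_1$. In case~3, take a subalgebra $\fs\cong\sll$ complementary to $\g_0$. The normalizer is generated by $L_1$ and the image $\zeta$ of a generator of the center of $\SLt$. If $h\in\fs\cap\g_1$ is conjugate to $\diag(1,-1)$, then $\Ad\zeta=\exp(i\pi\ad h)$. This fixes the forms of weight zero for $h$, and hence it fixes $E$. We conclude that every symmetry acts on $E$ in the same way as its automorphism.

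\begin{definition}
The pair is \emph{hyperbolic} if $\ad A$ has a non-zero real eigenvalue on $\g/\g_0$. We then rescale $A$ so that this eigenvalue is $1$.
\end{definition}

\begin{theorem}\label{thm.n1}
Let $(\g_1,\R A)$ be a matched pair of dimension $n+1$, and let $\kappa\in E$. If the pair is not hyperbolic, $(\g_1,\R A,\kappa)$ can be exponentiated. If it is hyperbolic, it can be exponentiated if and only if $\g$ has an automorphism $\te$ that preserves $\g_0$, fixes $\kappa$, and satisfies one of the following conditions:
\begin{itemize}
\item[\rm(a)] $\te(A)=A$, $\te^2=\io$ and $\bar\te\ne\io$;
\item[\rm(b)] we are in case~3, $\te(A)=-A$, and $\bar\te$ is inner.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorems~\ref{thm.general} and~\ref{thm.cocycle}. Suppose first that the pair is not hyperbolic. If $A$ has no zeros, the trivial group is regular. Otherwise we are in case~3, and $A$ has exactly one zero on the projective line. Then the symmetries $(\io,\varphi,\io)$, with $\varphi$ a deck transformation, form a regular cyclic group. It fixes $\kappa$.

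Now let the pair be hyperbolic. Choose an affine, resp.\ projective, coordinate $t$ in which $A$ generates the flow $t\mapsto e^rt$ and $o_1$ has coordinate $1$. Let $I\subset X$ be the interval containing $o_1$. Given $\te$ with $\te(A)=\pm A$, put $\psi(lo_2)=\te(l)o_2$.

If (a) holds, $\bar\te$ is given by $t\mapsto-t$. In case~2, this yields a regular group of order $2$. In case~3, let $\varphi,\varphi'$ be the lifts of $t\mapsto-t$ that fix the two end points of $I$, respectively. The involutions $(\te,\varphi,\psi)$ and $(\te,\varphi',\psi)$ generate an infinite dihedral group, which is simply transitive on the intervals.

If (b) holds, $\bar\te$ is given by $t\mapsto-c/t$ with $c>0$. This map preserves the orientation, and one of its lifts $\varphi$ moves each interval to the next one. So $(\te,\varphi,\psi)$ generates a regular cyclic group. All these groups are virtually cyclic and fix $\kappa$. Hence $\kappa$ can be exponentiated.

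Conversely, suppose that $\kappa$ exponentiates on $G=G^\Gamma$. The group $\Gamma\cong G_2/L_2$ permutes the intervals freely and preserves adjacency. So it embeds in the infinite dihedral group, and $\kappa$ is fixed by $\Gamma$ by Theorem~\ref{thm.cocycle}.

Let $x$ be the end point of $I$ with coordinate $0$. Let $x'$ be the point with coordinate $-1$ in the interval on the other side of $x$. The group $G_2$ is simply transitive on the union of the intervals, so $so_1=x'$ for some $s\in G_2$. The automorphism $\te$ of $s$ preserves $\g_0$ and $\R A$, and fixes $\kappa$. The transformation giving $\bar\te$ normalizes the dilations and sends $1$ to $-1$. It is therefore $t\mapsto-t$ or, in case~3, $t\mapsto-1/t$. The second possibility gives (b). For the first one, $\te(A)=A$, and $s$ is the reflection fixing $x$. Then $s^2o_1=o_1$, so $s^2=e$ and (a) holds.
\end{proof}

The following example answers the question in \cite{VV2}, Remark~4.8.

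\begin{example}\label{ex.jacobi}
Let $\g_0=\R^2\oplus\R Z$ be the Heisenberg algebra, with $[v,w]=\det(v,w)Z$, and let $\g=\sll\ltimes\g_0$. Put $h=\diag(\frac12,-\frac12)$, and let $\mathfrak b$ be a Borel subalgebra of $\sll$ that does not contain $h$. Then
$$\g_1=\mathfrak b+\g_0\;,\qquad\g_2=\R(h+Z)$$
is a matched pair of dimension $5+1$ in case~3, and it cannot be exponentiated.
\end{example}
\begin{proof}
The pair is hyperbolic, with $A=h+Z$. Let $\te$ preserve $\g_0$ and satisfy $\te(A)=\epsilon A$, where $\epsilon=\pm1$. The vectors of weight $\pm1$ generate $\sll$, so $\te$ preserves $\sll$. Hence $\te(Z)=\epsilon Z$. Let $B$ be the map induced by $\te$ on $\g_0/\R Z=\R^2$. Then $\det B=\epsilon$, and $\bar\te$ is the conjugation by $B$. So $\bar\te$ is inner exactly when $\epsilon=1$. This excludes (b). It also excludes (a), because $t\mapsto-t$ reverses the orientation.
\end{proof}

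To construct automorphisms of type (a), we modify a device from the proof of \cite{VV2}, Proposition~4.2. Put $\varepsilon(\la)=(-1)^{\lfloor\Re\la+1/2\rfloor}$. For $T\in\g$, let $\te_T$ be the linear involution of $\g$ that acts on $\g^\la$ by $\varepsilon(\la)$. It fixes $T$ and preserves every subspace that is invariant under $\ad T$.

\begin{lemma}\label{lem.sign}
\begin{enumerate}
\item If $[\g^\la,\g^\mu]=\{0\}$ for all $\la,\mu\notin\Z$, then $\te_T$ is an automorphism. If all weights are integers, it fixes all forms of weight zero.
\item Let $\fa$ be an ideal with $\dim\fa\le2$ and $\g=\langle T,P\rangle\oplus\fa$, where $P$ has weight $1$. Let $(e_i)$ be a basis of $\fa_\C$ with weights $\la_i$. Then $\te_T$ is an automorphism. It fixes every monomial $3$-form of weight zero in the dual basis, except possibly
$$T^*\wedge e_1^*\wedge e_2^*\quad(\la_1+\la_2=0)\;,\qquad P^*\wedge e_1^*\wedge e_2^*\quad(\la_1+\la_2=-1)\;.$$
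These exceptions occur only if $\Re\la_i\in\frac12+\Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\in\Z$ we have $\varepsilon(\la+k)=\varepsilon(\la)\varepsilon(k)$, which gives the first part. In the second part, vectors of non-integer weight lie in $\fa_\C$. If $[e_1,e_2]\ne0$, then $\la_1+\la_2\in\{\la_1,\la_2\}$, so one of the $\la_i$ is zero. Hence $\te_T$ is an automorphism. Every monomial $3$-form contains $T^*$ or $P^*$, whose weights are integers. It remains to note that $\varepsilon(-\la)=\varepsilon(\la)$ when $\Re\la\notin\frac12+\Z$.
\end{proof}

From now on, $V$ denotes a real plane. A \emph{reflection} of $V$ is an involution of determinant $-1$. An operator on $V$ commutes with some reflection if and only if it is diagonalizable over $\R$.

\begin{proposition}\label{prop.41}
Every matched pair of dimension $n+1$ with $n\le4$ can be exponentiated, except for the following pairs of dimension $4+1$, which cannot. The Lie algebra is $\g=\langle A,P,Z\rangle\oplus V$, with $V=\langle e_1,e_2\rangle$ and non-zero brackets
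$$[e_1,e_2]=Z\;,\quad[A,P]=P+Z\;,\quad[A,Z]=Z\;,\quad\ad A|_V=\tfrac12+N\;.$$
Here $N$ is traceless and not diagonalizable over $\R$. The subalgebras are $\g_1=\langle A+P,Z\rangle\oplus V$ and $\g_2=\R A$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.n1}, we may assume that the pair is hyperbolic. We take weights with respect to $A$.

In case~3, $\dim\g_0\le2$. If $\fs$ acts trivially on $\g_0$, let $\te$ be the identity on $\g_0$ and be given by $t\mapsto-t$ on $\fs$. Otherwise $\g=\sll\ltimes\R^2$, and $A$ is conjugate to a diagonal matrix. We then conjugate by $\diag(1,-1)$. Both automorphisms satisfy (a).

In case~2, choose $P\notin\g_0$ of weight $1$, scaled so that $\g_1=\R(A+P)+\g_0$. If $\te_A$ is an automorphism, it satisfies (a). Otherwise, by Lemma~\ref{lem.sign}, $\dim\g_0=3$, and there are $e_1,e_2\in(\g_0)_\C$ with weights $\la_1,\la_2\notin\Z$ and $[e_1,e_2]\ne0$. The weight $\la_3=\la_1+\la_2$ of this bracket is not congruent to $\la_1$ or $\la_2$ modulo $\Z$. It is real, because $2\la_3$ is the trace of $\ad A$ on $\g_0$. So $\g_0=V\oplus\R Z$, where $V_\C$ is spanned by $e_1,e_2$ and $\R Z=[V,V]$. Comparing weights, we find that
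\begin{itemize}
\item $[P,Z]=0$ and $[P,V]\subset V$;
\item $[Z,V]\subset V$, and $[Z,V]=\{0\}$ unless $\la_3=0$;
\item $[A,P]\in P+\R Z$, and $[A,P]=P$ unless $\la_3=1$.
\end{itemize}

Suppose that $[P,V]\ne\{0\}$. We may then assume that $\la_2=\la_1+1$, that the $e_i$ are real, and that $[P,e_1]=e_2$. Since $\la_1\ne0$, we have $\la_3\ne1$. On $V$, the operator $\ad Z$ is diagonal and traceless and commutes with $\ad P$, so it is zero. Changing the signs of $P,e_2,Z$ gives an automorphism of type (a).

If $[P,V]=\{0\}$ and $[A,P]=P$, it suffices to change the sign of $P$.

In the remaining situation, $\la_3=1$. After rescaling $Z$ and choosing a real basis of $V$, we have the brackets of the statement, with $N$ traceless. An automorphism $\te$ of type (a) is an involution commuting with $\ad A$. On the Jordan block $\langle P,Z\rangle$ it is therefore scalar, and hence equal to $-\io$. So it restricts to a reflection of $V$ commuting with $N$. Conversely, every such reflection defines an automorphism of type (a). Theorem~\ref{thm.n1} ends the proof.
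\end{proof}

\begin{remark}\label{rem.gap}
These pairs contradict \cite{VV2}, Proposition~4.2(4), and the case $n=4$ of Corollary~4.4 there. In the notation of that paper they have $\rho=0$, which is the subcase whose proof is not written out. For nilpotent $N$, the pair is a quotient of the $5+1$ counterexample in \cite{VV2}, Example~4.5, and the obstruction has the same origin. Proposition~\ref{prop.41} also shows that Example~\ref{ex.jacobi} has the least possible dimension in case~3.
\end{remark}

\section{Cocycle matched pairs of total dimension at most $4$}

\begin{theorem}\label{thm.four}
Every matched pair with $\dim\g\le4$ can be exponentiated. So can every class $\kappa\in E$, except for the following pairs, listed up to isomorphism and exchange of $\g_1$ and $\g_2$. For these pairs $E\cong\R$, and only $\kappa=0$ can be exponentiated.
\begin{enumerate}
\item Dimension $3+1$. Here $\g=\R A\ltimes(\R P\oplus V)$, the ideal $\R P\oplus V$ is abelian, and
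$$[A,P]=P\;,\quad\ad A|_V=-\tfrac12+N\;,\qquad\g_1=\R(A+P)+V\;,\quad\g_2=\R A\;,$$
where $N$ is traceless and not diagonalizable over $\R$.
\item Dimension $2+2$. Here $\g=\langle T,P,e_1,e_2\rangle$, with non-zero brackets
$$[T,P]=P\;,\quad[T,e_1]=-\tfrac12e_1\;,\quad[T,e_2]=\tfrac12e_2\;,\quad[P,e_1]=e_2\;.$$
We have $\g_1=\langle T,e_1\rangle$, and $\g_2$ is either $\langle T+P,e_2\rangle$ or $\langle T+P,e_1-e_2\rangle$.
\item Dimension $2+2$. The pair in $\aff(\C)$ of Example~\ref{ex.affC}.
\end{enumerate}
\end{theorem}

\begin{proof}
We first take dimension $n+1$ with $n\le3$. By Theorem~\ref{thm.n1}, we may assume that the pair is hyperbolic. Let $x\in X$ be a zero of $A$. Then $A\in\g_x$, so $E\cong E_x$ is computed by forms of weight zero for $A$.

In case~3, $\g$ is the direct sum of $\sll$ and a center of dimension at most $1$. All weights are integers, so $\te_A$ satisfies (a) and fixes $E$.

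In case~2, we apply Lemma~\ref{lem.sign} with $T=A$ and $\fa=\g_0$, and scale $P$ so that $A+P\in\g_1$. The forms vanishing on $\g_x=\R A+\g_0$ are those divisible by $P^*$. So $\te_A$ satisfies (a), and it fixes $E$ unless $\la_1+\la_2=-1$ and $\Re\la_i\in\frac12+\Z$. In that situation, the weights force $\R P+\g_0$ to be abelian. The pair is then as in item~1, with an arbitrary traceless $N$. The form $P^*\wedge e_1^*\wedge e_2^*$ is closed, and there is no $2$-form of weight zero divisible by $P^*$. So this form spans $E\cong\R$. An automorphism of type (a) sends $P$ to $-P$, and is given on $V=\g_0$ by an arbitrary involution commuting with $N$. It fixes a non-zero class exactly when this involution is a reflection. This gives item~1.

We turn to dimension $2+2$. A $4$-dimensional Lie algebra either has a $3$-dimensional nilpotent ideal, or is one of
$$\aff(\R\times\R)\;,\quad\aff(\C)\;,\quad\sll\oplus\R\;,\quad\mathfrak{su}_2\oplus\R\;.$$
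The last one contains no pair of dimension $2+2$, because each of its $2$-dimensional subalgebras contains the center. For the others, $L$ is contractible, and its connected Lie subgroups are closed and contractible. So the pair is acyclic as soon as $L_1\cap L_2=\{e\}$. This holds whenever the orbit $L_2o_1$ is simply connected, since $L_2$ covers it.

In particular, if $L=L_1L_2$, the pair is acyclic and $\Pi$ is a point, so that all classes can be exponentiated. In the remaining situations we look for a regular subgroup acting trivially on $E$, and apply Theorem~\ref{thm.cocycle}.

\case{Case A: $\g$ has a nilpotent ideal $\n$ of dimension $3$}

If $\g_2\subset\n$, then $\g_2$ is an ideal of $\n$. So $\exp\n\subset L_1L_2$ and $L=L_1\exp\n=L_1L_2$. The case $\g_1\subset\n$ is symmetric. We may thus write $\g_i=\langle T_i,u_i\rangle$, with $u_i\in\n$, $T_i\notin\n$ and $T_2-T_1\in\n$. Put $T=T_1$.

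\emph{Part 1: $Z=[u_1,u_2]\ne0$.}
Then $\n=\langle u_1,u_2,Z\rangle$ is the Heisenberg algebra. Adding a multiple of $u_i$ to $T_i$, we arrange that $T_2-T_1\in\R Z$. So $[T,u_i]=\la_iu_i$ and $[T,Z]=(\la_1+\la_2)Z$. Let $S$ be the subgroup with Lie algebra $\langle T,Z\rangle$. It normalizes both groups $\exp\R u_i$, and
$$L=\exp(\R u_1)\;S\;\exp(\R u_2)$$
with unique factorization. So the intersection and the double cosets of $L_1,L_2$ are those of $\exp\R T_1,\exp\R T_2$ in $S$. If $\la_1+\la_2=0$, we get $L=L_1L_2$.

Otherwise, normalize $\la_1+\la_2=1$. Then $S$ is the connected $ax+b$-group, and $L_1\cap L_2=\{e\}$. There is $y\in Y$ with $\g_y=\langle T,u_2\rangle$, and $\Pi$ consists of the two orbits of $(o_1,\exp(\pm Z)y)$. Take an automorphism that fixes $T$ and changes the signs of $Z$ and of one $u_i$. It defines an involutive symmetry that fixes $(o_1,y)$ and exchanges the two orbits. If the $\la_i$ are integers, we choose $\te_T$, which fixes $E$ by (R1). If they are not, the weights show that $H^2(\g_1)$, $H^2(\g_y)$ and $H^3(\g)$ vanish, so that $E=0$.

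\emph{Part 2: $[u_1,u_2]=0$.}
The subalgebra $\fa=\langle u_1,u_2\rangle$ has codimension $1$ in $\n$, so it contains $[\n,\n]$. Since $T_i$ normalizes $\R u_i$, it follows that $\fa$ is an ideal of $\g$. Let $\bar L_i$ be the image of $L_i$ in the $2$-dimensional group $\bar L=L/\exp\fa$. From $\bar L_1\cap\bar L_2=\{e\}$ we get $L_1\cap L_2=\{e\}$. The set $L_1L_2=L_1\exp(\fa)L_2$ is the inverse image of $\bar L_1\bar L_2$. If $\bar L$ is abelian, $L=L_1L_2$. Otherwise, normalize $T$ so that it has eigenvalue $1$ on $\n/\fa$. We are then in the situation of Lemma~\ref{lem.sign}(2). The weights $\la_i$ are real, because $u_1$ is an eigenvector.

All elements of $T+\n$ have the same weights, with multiplicities, and they are regular elements of $\g$. The Cartan subalgebras of a solvable Lie algebra are conjugate (\cite{Bou}, Chapter~VII, \S3). So there is $y\in Y$ such that $\g_y$ contains an element $T'\in T+\n$ of weight zero. The operators $\ad T$ and $\ad T'$ have the same generalized eigenspaces. Hence $\te_T=\te_{T'}$ preserves $\g_1$ and $\g_y$, and defines an involutive symmetry $\gamma$ fixing $(o_1,y)$.

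Modulo $\fa$, both $\g_1$ and $\g_y$ equal $\R T$, and $\te_T(P)=-P$. So $\gamma$ exchanges the inverse images of the two open orbits in $\bar L/\bar L_1\times\bar L/\bar L_2$. The inverse image containing $(o_1,o_2)$ is a single $L$-orbit, and hence so is the other one. Their union is dense. Thus $\Pi$ consists of the two orbits of $(o_1,\exp(\pm P)y)$, and $\gamma$ generates a regular subgroup.

The automorphism $\te_T$ is trivial on $H^2(\g_1)$ and $H^2(\g_y)$. Indeed, such a space can be non-zero only when the whole subalgebra has weight zero. By Lemma~\ref{lem.sign} and (R1), $\gamma$ fixes $E$ unless
$$\la_i\in\tfrac12+\Z\quad\text{and}\quad\la_1+\la_2\in\{0,-1\}\;.$$
Assume that these conditions hold. Then $T'=T$, and there is exactly one monomial $3$-form of weight zero. It contains $e_1^*\wedge e_2^*$. If $\n$ is abelian, the lines $\R u_i$ are ideals and $\g_y=\langle T,u_2\rangle$. We are then free to change the sign of $\te_T$ on $u_2$, and one of the two choices fixes $E$.

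If $\n$ is not abelian, we may assume that $[P,e_1]=e_2$. Then $\la_2=\la_1+1$, which forces $\la_1=-\frac12$. So $\g$ is the Lie algebra of item~2. Each of $\g_1,\g_y$ is $\langle T,e_1\rangle$ or $\langle T,e_2\rangle$, and they do not both contain the ideal $\R e_2$. After exchanging the indices if necessary, $\g_1=\langle T,e_1\rangle$. Since $\gamma$ exchanges the two open orbits, the pair is isomorphic to $(\g_1,e^{-\ad P}\g_y)$. This gives the two pairs of item~2.

For these pairs, \eqref{eq.seq} shows that $E=H^3(\g)$. This space is spanned by $T^*\wedge e_1^*\wedge e_2^*$, which is not exact because $e_1^*\wedge e_2^*$ is closed. Modulo inner symmetries, every symmetry preserves the Cartan subalgebra $\R T$. It then fixes $T$, because no non-trivial rescaling preserves the set of weights. So its automorphism is $\diag(1,p,q,pq)$ in the basis $T,P,e_1,e_2$. The symmetry fixes $o_1$ and $y$, which are the only fixed points of $\exp\R T$ in $X$ and $Y$. It exchanges the two open orbits exactly when $p<0$. In that case it multiplies $E$ by the negative number $(pq^2)^{-1}$. By Theorem~\ref{thm.cocycle}, only $\kappa=0$ can be exponentiated.

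\case{Case B: $\g=\aff(K)$, with $K=\R\times\R$ or $K=\C$}

As in Example~\ref{ex.affC}, $H^3(\g)=0$. Let $\n$ be the ideal of translations and put $\n_i=\g_i\cap\n$. If $\n=\n_1\oplus\n_2$, then $L=L_1\exp(\n)L_2=L_1L_2$. Otherwise we may assume that $\n_1=\{0\}$. Then $\g_1$ is abelian and contains the generator of the dilations about some point. So it is the stabilizer of that point, and $X=K$.

Suppose that also $\n_2=\{0\}$. Then $Y=K$ and $\cO=\{x-y\text{ invertible}\}$. For $K=\C$ we obtain item~3. For $K=\R\times\R$, the orbit $L_2o_1$ is a quadrant, so the pair is acyclic. The four sign changes form a regular group that fixes $(0,0)$ and centralizes the stabilizer of $0$. By (R1), it fixes $E$.

Suppose now that $\n_2=\R u$ and $\g_2=\langle B,u\rangle$. The element $B$ induces a non-zero affine vector field on the line $K/\R u$. If this field is constant, $L_2$ is transitive on $X$ and $L=L_1L_2$. Otherwise, the open $L_2$-orbits are two half-planes, and the pair is acyclic. We define an affine involution $\sigma$ of $K$ as follows.
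\begin{itemize}
\item If the linear part of $B$ is a real scalar, $\sigma$ is the point reflection about the zero of $B$. Here $\g_2$ is not abelian, so $H^2(\g_2)=0$.
\item If it is not, then $K=\R\times\R$ and $u$ lies on a coordinate axis, say the second one. Then $\sigma$ reflects the first coordinate about the zero of the first component of $B$. Here $\sigma$ centralizes $\g_2$.
\end{itemize}
In both situations, $\sigma$ normalizes $\g_2$ and exchanges the half-planes. It has a fixed point $x$, and it centralizes $\g_x$. So it defines an involutive symmetry fixing $(x,o_2)$. This symmetry generates a regular group, which fixes $E$ by (R1).

\case{Case C: $\g=\sll\oplus\R Z$}

We may assume that $Z\notin\g_1$. Then $\g_1$ is the graph of a character of a Borel subalgebra, and $H^2(\g_1)=0$. Let $\zeta$ generate the center of $\SLt$. By (R2), the symmetry $\delta=(\io,\zeta,\io)$ fixes $E$.

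Suppose that also $Z\notin\g_2$. Then $\g_1$ and $\g_2$ lie over opposite Borel subalgebras. So $\g_1=\langle h+aZ,e_+\rangle$ and $\g_2=\langle h+bZ,e_-\rangle$, where $h,e_+,e_-$ is a standard basis of $\sll$ and $a\ne b$. Multiplication maps $L_1\times L_2$ diffeomorphically onto the product of the big Bruhat cell with $\R$ in $L/\zeta^\Z=\operatorname{PSL}_2(\R)\times\R$. This set is open, dense and contractible. So the pair is acyclic, and the open double cosets are the sheets lying over this set. Hence $\delta$ generates a regular group.

Finally, let $\g_2=\langle A,Z\rangle$ with $A\in\sll$. The manifold $X$ is a principal $\exp(\R Z)$-bundle over the universal covering of the projective line. The open $L_2$-orbits are the inverse images of the intervals on which $A$ does not vanish. They are simply connected, so the pair is acyclic. If $A$ is elliptic, $L=L_1L_2$. If $A$ is nilpotent, $\delta$ generates a regular group.

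If $A$ is hyperbolic, let $\te$ be the automorphism that is $\io$ on $\g_2$ and $-\io$ on the two root spaces of $A$. Take $x,x'\in X$ over the two end points of one interval. Then $\te$ preserves $\g_x$ and $\g_{x'}$. So it defines two involutive symmetries, fixing $(x,o_2)$ and $(x',o_2)$ respectively. They act on the base as the reflections about these end points, and generate a regular infinite dihedral group. The space $H^3(\g)$ is spanned by the volume form of $\sll$, which is fixed by $\te$. By (R1), both symmetries fix $E$.
\end{proof}

\begin{remark}
In particular, all classes in $E\cong\R$ can be exponentiated for the pairs of dimension $2+1$ in $\sll$. For two of these pairs, the exponentiations of \cite{VV2}, Proposition~6.3, carry a family of cocycles labelled by $\Z$. In ours, $G_2$ has infinitely many components.
\end{remark}

We can now determine the exact range of dimensions in which exponentiation is always possible.

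\begin{theorem}\label{thm.range}
Let $n_1,n_2\ge1$.
\begin{enumerate}
\item All real matched pairs of dimension $n_1+n_2$ can be exponentiated if and only if $n_1+n_2\le4$.
\item All real cocycle matched pairs of dimension $n_1+n_2$ can be exponentiated if and only if $n_1+n_2\le3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thm.four} gives both positive statements. It also gives counterexamples with cocycles in dimensions $3+1$ and $2+2$. It remains to find a matched pair without an exponentiation when $n_1\ge n_2$ and $n_1+n_2\ge5$.

If $n_2\ge2$, then $n_1\ge3$. We add central direct summands to the two subalgebras of Example~\ref{ex.32}. The intersection $L_1\cap L_2$ remains non-central.

If $n_2=1$, then $n_1\ge4$. We add a central direct summand to $\g_1$ in one of the pairs of Proposition~\ref{prop.41}. This summand has weight zero. So an automorphism of type (a) would still preserve $V$ and $\langle P,Z\rangle$, and it would give a reflection commuting with $N$. This is impossible.
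\end{proof}

\end{document}
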